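\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ns}[1]{{}^*\!#1}

\title[Terao's conjecture for arrangements of arithmetic type]{Terao's freeness conjecture for\\ large line arrangements of arithmetic type}
\author{Claude}
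\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Terao's freeness conjecture for a class of complex line arrangements with arbitrarily many lines. Suppose that a free arrangement has only a small proportion of its lines through any one point, and that most of its concurrences come from boundedly many linear equations or cubic curves. We show that its intersection lattice determines it up to projective transformations and automorphisms of $\CC$, and that it is defined over one of finitely many number fields. The proof combines a saturation property of free arrangements with Freiman's theorem and a rank inequality. As applications we obtain Terao's conjecture for all large free arrangements of bounded arithmetic energy over number fields of bounded degree, and for all free arrangements of at least $3000\,T^{5/2}$ lines with integer coefficients bounded by $T$. The general case of small multiplicities is reduced to an inverse conjecture on collinear triples in which freeness plays no role.
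\end{abstract}

\maketitle

\section{Introduction}

Let $\cA$ be a set of $d$ lines in $\PP^2(\CC)$, given by linear forms $\alpha_H\in S=\CC[x,y,z]$. The derivations $\theta$ of $S$ with $\theta(\alpha_H)\in\alpha_HS$ for all $H\in\cA$ form a graded module $D(\cA)$ of rank three. When this module is free, one says that $\cA$ is \emph{free}. A homogeneous basis then has degrees $(1,d_1,d_2)$ with $d_1\le d_2$. These are the \emph{exponents}, and Terao \cite{Ter81} showed how to compute them from the intersection lattice $L(\cA)$. For complex lines his conjecture reads as follows.

\begin{conjecture}[Terao, see {\cite[Conj.~4.138]{OT92}}]
If $\cA$ is free and $L(\cB)\cong L(\cA)$, then $\cB$ is free.
\end{conjecture}

Faenzi and Vall\`es \cite{FV14} settled the case $d\le12$, Dimca, Ibadula and M\u{a}cinic \cite{DIM19} the case $d=13$, and Barakat and K\"uhne \cite{BK23} treated $d\le14$ over every field. Anghel and Stan \cite{AS1} proved the conjecture for $15$ and $16$ lines. Monteiro, S\'a Earp and Silva \cite{MSS} reached $17$ lines, and Anghel and Stan \cite{AS2,AS3} reached $20$. The stronger statement proved in \cite{AS3} is false for $21$ lines \cite{AAS}. Over $\mathbb F_{121}$ Terao's conjecture itself is false, by an example of Tsujie \cite{Tsu}.

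Let $m_P$ be the multiplicity of an intersection point $P$, and let $m=\max m_P$. For arbitrary $d$ the conjecture is known when $m\ge d_1$ \cite{Dim17}, when $d_2\ge2d_1-3$ \cite{Abe14}, and when some line of $\cA$ carries more than $d_1$ intersection points \cite{Abe14,Abe16}. We consider the range in which $m$ is small compared with $d$, and we impose no condition on the exponents or on the number of points on a line.

In a large free arrangement, a positive proportion of the pairs of lines meet at points of multiplicity at least three. When $m/d$ is small, we know only two ways to produce so many concurrences. One is to take lines dual to points of an irreducible cubic and to use the group law. The other is to take the forms $\alpha_H$ from a generalized arithmetic progression, for instance all forms of bounded height over a number field. The following definition allows both, in any combination.

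\begin{definition}\label{def:structured}
Fix forms $\alpha_H$, a set $\Sigma\subset\CC^*$, and some irreducible cubics in the dual plane. A point $P$ with $m_P\ge3$ is
\begin{itemize}
\item \emph{linear} if any three distinct lines $H,H',H''\in\cA$ through $P$ satisfy $\alpha_{H''}=\lambda\alpha_H+\mu\alpha_{H'}$ with $\lambda,\mu\in\Sigma$;
\item \emph{cubic} if one of the cubics contains the duals of all lines of $\cA$ through $P$;
\item \emph{exceptional} if it is neither linear nor cubic.
\end{itemize}
We call $\cA$ \emph{$(\eps,K)$-structured} if these data can be chosen, with $|\Sigma|\le K$ and at most $K$ cubics, so that $\sum_{P\text{ exceptional}}m_P(m_P-1)\le\eps d^2$.
\end{definition}

Only the cardinality of $\Sigma$ is bounded; its elements may be any nonzero complex numbers. We say that $\cA$ is \emph{uniquely realizable} if every isomorphism from $L(\cA)$ to the lattice of a complex line arrangement is induced by an automorphism of $\CC$ followed by a projective transformation. Both operations preserve freeness.

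\begin{maintheorem}
There is an absolute constant $\eps_0>0$ with the following property. For every $K$ there are $c>0$ and a finite set $\mathcal F$ of number fields such that every free $(\eps_0,K)$-structured arrangement $\cA$ with $m\le cd$ is uniquely realizable and is projectively equivalent to an arrangement defined over a field in $\mathcal F$. In particular, every complex arrangement $\cB$ with $L(\cB)\cong L(\cA)$ is free.
\end{maintheorem}

We expect that the hypothesis of being structured is automatic. This would be a strong form of the conjecture of Elekes and Szab\'o \cite{ES13} on sets with many collinear triples; see \cite{CT} for recent progress on their problem in the real plane.

\begin{conjecture}\label{conj:inverse}
For every $\eps>0$ there is $K$ such that every complex line arrangement with $m\le d/K$, free or not, is $(\eps,K)$-structured.
\end{conjecture}

\begin{corollary}
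If Conjecture~\ref{conj:inverse} holds for the single value $\eps=\eps_0$, then there is $c>0$ such that Terao's conjecture holds for all complex line arrangements with $m\le cd$.
\end{corollary}

\begin{proof}
Apply the Main Theorem with the resulting $K$, and decrease $c$ so that $c\le1/K$.
\end{proof}

\subsection*{Strategy}
We do not test $\cB$ for freeness. We use the freeness of $\cA$ to show that $\cA$ contains enough lines to reconstruct a number field. There are four ingredients:
\begin{itemize}
\item a free arrangement contains every line that meets it in at most $d_1$ points, a fact due to Abe \cite{Abe14}; hence, if most of the forms $\alpha_H$ come from a box of lattice points, then $\cA$ contains \emph{all} the lines of a smaller box;
\item a finite version of the fundamental theorem of projective geometry, which determines all realizations of the smaller box;
\item the theorems of Balog--Szemer\'edi--Gowers and of Freiman, which turn the linear points into progressions with multiplication by a number field;
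\item a rank inequality, which forces one of these progressions to be three-dimensional over its field and to account for three quarters of the lines.
\end{itemize}
The first two are combined in Section~\ref{sec:reduction} and the last two in Section~\ref{sec:box}. The proofs are completed in Section~\ref{sec:results}.

The method also gives criteria in terms of heights. Let $h$ be the absolute logarithmic height on $\PP^2$ and on its dual, with the Euclidean norm at archimedean places. The \emph{energy} of an arrangement defined over a number field is the average, over pairs of distinct lines, of
\[
e(H,H')=h(H)+h(H')-h(H\cap H')\ge0.
\]
For primitive integer normal vectors, $e(H,H')=\log g-\log\sin\vartheta$, where $g$ is the greatest common divisor of their $2\times2$ minors and $\vartheta$ is their angle. Bounded energy thus places no bound on the heights themselves.

\begin{theorem}\label{thm:heights}
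A free arrangement $\cA$ of $d$ lines is uniquely realizable, and so Terao's conjecture holds for its lattice, in each of the following cases.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\cA$ is defined over a number field of degree at most $D$, its energy is at most $M$, and $d$ is sufficiently large in terms of $D$ and $M$.
\item The lines of $\cA$ have integer coefficients of absolute value at most $T$, and $d\ge3000\,T^{5/2}$.
\end{enumerate}
\end{theorem}

\subsection*{On what remains open}
We do not prove Terao's conjecture for all large $d$. Conjecture~\ref{conj:inverse} is not proved here, and the Main Theorem says nothing when $m>cd$. We give no value for $c$. We also do not know whether free arrangements with arbitrarily small $m/d$ exist. The Main Theorem shows that the structured ones, if there are any, cannot be counterexamples. No computer calculation is used.

\section{Preliminaries}

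\subsection{The dual point set}
We assume that $\cA$ is not a pencil, and we regard it as a set $X$ of $d$ points in the dual plane. For $x\in X$, the vector $v_x\in\CC^3$ is the corresponding form $\alpha_H$. A \emph{block} is the set of points of $X$ on a line that contains at least two of them. Blocks correspond to intersection points, and we call them linear, cubic or exceptional accordingly. Every pair lies in one block, so
\begin{equation}\label{eq:pairs}
\sum_Pm_P(m_P-1)=d(d-1).
\end{equation}
For any point $u$ of the dual plane, let $r_u$ be the number of lines joining $u$ to points of $X\setminus\{u\}$. A \emph{realization} is an injection $\varphi\colon X\to\PP^2(\CC)$ such that three points are collinear if and only if their images are. Thus $\cA$ is uniquely realizable when every realization is the restriction of some $g\circ\sigma$ with $\sigma\in\operatorname{Aut}\CC$ and $g\in\mathrm{GL}_3(\CC)$.

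\subsection{Consequences of freeness}
The following facts are known. For (b) see \cite{Abe14}. The determinant used in (d) is the classical inflection divisor, see \cite{Per01}.

\begin{lemma}\label{lem:free}
Let $\cA$ be free with exponents $(1,d_1,d_2)$. Then:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $d_1+d_2=d-1$ and $\sum_P(m_P-1)=d_1d_2+d-1\le d^2/4+d$;
\item every point $u$ with $r_u\le d_1$ belongs to $X$;
\item $r_x\le d_2+1$ for every $x\in X$;
\item $d_1\ge\min(d/3,\,d-m)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is the factorization theorem \cite{Ter81}, and (c) follows from \cite[Cor.~1.2]{Abe14}.

(b) Suppose that $u\notin X$, and let $L=\{\alpha=0\}$ be the corresponding line. Consider a point of $L$ lying on $k\ge1$ lines of $\cA$, say $(0:0:1)$. Near it, $D(\cA)$ is generated by $\partial_z$, by $x\partial_x+y\partial_y$, and by a derivation with coefficients in $(x,y)^{k-1}$. The first two are tangent to $L$. Hence for every $\theta\in D(\cA)$ the form $\theta(\alpha)|_L$ vanishes there to order at least $k-1$. These orders add up to $d-r_u>d_2$. So $\theta(\alpha)|_L=0$ for the elements of a basis, and hence for all $\theta\in D(\cA)$. This fails for $\theta=(\prod_H\alpha_H)\partial$, where $\partial$ is a constant derivation with $\partial\alpha=1$.

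(d) Take $\theta\in D(\cA)$ of degree $d_1$ which is not a multiple of the Euler derivation $\theta_E$. The determinant with rows $(x,y,z)$, $(\theta x,\theta y,\theta z)$, $(\theta^2x,\theta^2y,\theta^2z)$ has degree $3d_1$ and is divisible by every $\alpha_H$. If it is nonzero, then $d\le3d_1$. Otherwise the leaves of the foliation defined by $\theta$ are lines. Two such lines meet at one of the finitely many singular points of the foliation. So infinitely many pass through one point, say $(0:0:1)$, and $\theta=f\theta_E+g\partial_z$ with $g\ne0$. Every line of $\cA$ missing this point divides $g$, so $d_1\ge d-m$.
\end{proof}

\subsection{Two incidence inequalities}
By the complex Szemer\'edi--Trotter theorem \cite{Tot15,Zah15}, $n$ points of $\PP^2(\CC)$ determine $O(n^2/k^3+n/k)$ lines with at least $k\ge2$ points. Summation over dyadic ranges of $k$ gives an absolute constant $C_0\ge1$ such that the blocks $\beta$ of any set of $n$ points, at most $m$ of them collinear, satisfy
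\begin{equation}\label{eq:ST}
\sum_{|\beta|>t}|\beta|^2\le C_0\Bigl(\frac{n^2}t+mn\Bigr)\qquad(t\ge2).
\end{equation}
We fix $t_0=\lceil8C_0\rceil$ and $\eps_0=1/(40t_0)$.

The next lemma is a rank bound of the kind used by Dvir, Saraf and Wigderson \cite{DSW14}. We prove it with the normalization of Forster \cite{For02}.

\begin{lemma}\label{lem:rank}
Let $u_x\in\CC^4$, $x\in X$, be nonzero vectors such that, for $j=1,2,3$, every $j$-dimensional subspace contains fewer than $jd/4$ of them. Let $\mathcal R$ be a set of blocks such that the vectors of each block span a space of dimension at most two. Then $\sum_{\beta\in\mathcal R}|\beta|(|\beta|-2)\le d^2/2$.
\end{lemma}

\begin{proof}
The hypothesis says that the points $[u_x]$ form a stable configuration in $\PP^3$. By the Kempf--Ness theorem \cite{KN79} there is a Hermitian product for which, after scaling the $u_x$ to unit length, $\sum_xu_xu_x^*=\frac d4\,\mathrm{Id}$. The trace of the square gives $\sum_{x,y}|\langle u_x,u_y\rangle|^2=d^2/4$. For $\beta\in\mathcal R$, the operator $\sum_{x\in\beta}u_xu_x^*$ has rank at most two and trace $|\beta|$, so its square has trace at least $|\beta|^2/2$. The pairs $x\ne y$ in $\beta$ therefore contribute at least $|\beta|^2/2-|\beta|$. Distinct blocks share no pair.
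\end{proof}

\subsection{Boxes and progressions}
Given real numbers $N_1,\dots,N_r\ge1$, put
\[
\|z\|=\max_i|z_i|/N_i,\qquad B(t)=\{z\in\ZZ^r:\|z\|\le t\},\qquad\nu=\max_i1/N_i.
\]
The standard basis vectors satisfy $\|e_i\|\le\nu$. A \emph{progression of rank $r$} is a set $\Pi=\pi(B(1))$, where $\pi\colon\QQ^r\to\CC^3$ is $\QQ$-linear. The Balog--Szemer\'edi--Gowers theorem and Freiman's theorem for torsion-free groups \cite[Chs.~2 and~5]{TV06} combine to the following statement.

\begin{theorem}\label{thm:BSG}
For every $\delta>0$ there is $C$ with the following property. Let $U_1,U_2,U_3\subset\CC^3$ have at most $d$ elements each, and let $u_1+u_2\in U_3$ for at least $\delta d^2$ pairs $(u_1,u_2)\in U_1\times U_2$. Then at least $d/C$ elements of $U_1$ lie in a translate of a progression of rank at most $C$ and cardinality at most $Cd$.
\end{theorem}

We also use the discrete John theorem \cite[Lemma~3.36]{TV06}. It implies that the set of lattice points in a symmetric convex body in $\RR^s$ contains a symmetric progression of rank at most $s$, and is covered by $O_s(1)$ translates of it.

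\section{Reduction to a box}\label{sec:reduction}

In this section $\cA$ is free and $0<\rho\le1$.

\begin{lemma}[saturation]\label{lem:saturation}
Suppose that the points of $X_0\subset X$ are represented by vectors lying in $s$ translates of a progression $\pi(B(1))$, and that
\[
|X\setminus X_0|+s\rho\,|B(2)|\le d_1.
\]
Then $[\pi y]\in X$ for every $y\in B(\rho)$ with $\pi y\ne0$.
\end{lemma}

\begin{proof}
For $z\in B(1)$, the points $z+jy$ with $0\le j\le1/\rho$ lie in $B(2)$. Hence $B(1)$ meets at most $\rho|B(2)|$ cosets of $\ZZ y$. In each of the $s$ translates, one coset gives points on one line through $u=[\pi y]$. So $r_u\le d_1$, and Lemma~\ref{lem:free}(b) applies.
\end{proof}

\begin{definition}
Let $F=\QQ(\omega)\subset\CC$ be a number field, with $\omega\ne0$, and let $C\ge1$. An \emph{$F$-box with constant $C$} consists of numbers $N_1,\dots,N_r$, a structure of three-dimensional $F$-vector space on $\QQ^r$, and an $F$-linear map $\pi\colon\QQ^r\to\CC^3$ whose image spans $\CC^3$, such that $\omega\ZZ^r\subset\ZZ^r$ and $\|\omega z\|\le C\|z\|$ for all $z$.
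\end{definition}

In an $F$-box, vectors are linearly independent over $F$ if and only if their images are linearly independent over $\CC$. We then simply call them \emph{independent}. The next lemma adapts the classical proof of the fundamental theorem of projective geometry.

\begin{lemma}\label{lem:fundamental}
Consider an $F$-box with constant $C$ and $\nu\le\rho^2/(54C)$. Suppose that $[\pi y]\in X$ for all nonzero $y\in B(\rho)$. Then for every realization $\varphi$ there are $\sigma\in\operatorname{Aut}\CC$ and $g\in\mathrm{GL}_3(\CC)$ such that $\varphi=g\circ\sigma$ at all points of $X$ of the form $[\pi z]$ with $z\in B(1)$.
\end{lemma}

\begin{proof}
For nonzero $y\in B(\rho)$ let $\ell_y\subset\CC^3$ be the one-dimensional subspace $\varphi([\pi y])$.

\emph{Step 1: lifting to vectors.} For independent $y,z\in B(\rho/2)$, the subspaces $\ell_y,\ell_z,\ell_{y-z}$ are distinct and coplanar. So there is a unique isomorphism $\tau_{yz}\colon\ell_y\to\ell_z$ with $w-\tau_{yz}w\in\ell_{y-z}$ for all $w\in\ell_y$. It satisfies $\tau_{zy}=\tau_{yz}^{-1}$.

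Let $x,y,z\in B(\rho/2)$ be independent. Take $0\ne w\in\ell_x$, and put $w'=\tau_{xy}w$, $w''=\tau_{yz}w'$ and $\lambda w=\tau_{zx}w''$. The vectors $w,w',w''$ form a basis of $\CC^3$. Since $x-y$, $y-z$, $z-x$ are dependent, so are $w-w'$, $w'-w''$, $w''-\lambda w$. Hence $\lambda=1$.

Thus $\tau$ is a local system on the complex of independent subsets of $B(\rho/2)$. This is the complex of a matroid of rank three. It is therefore shellable of dimension two, and simply connected \cite{Bjo92}. So we can choose nonzero vectors $w(y)\in\ell_y$ with
\[
w(y)-w(z)\in\ell_{y-z}\qquad\text{for all independent }y,z\in B(\rho/2).
\]
Put $w(0)=0$.

\emph{Step 2: additivity.} Suppose that $y,z,y+z\in B(\rho/2)$ and that $y,z$ are independent. Then $w(y+z)-w(y)\in\ell_z$ and $w(y+z)-w(z)\in\ell_y$, so $w(y+z)=w(y)+w(z)$. Now suppose that $y,z,y+z\in B(\rho/4)$ and that $y,z$ are nonzero and dependent. Choose $e_i\notin Fy$. The first case gives
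\[
w(y+z)+w(e_i)=w(y+z+e_i)=w(y)+w(z+e_i)=w(y)+w(z)+w(e_i).
\]
So $w$ is additive on $B(\rho/4)$. By induction on $\sum|z_i|$, it agrees there with the $\QQ$-linear map $\psi\colon\QQ^r\to\CC^3$ defined by $\psi(e_i)=w(e_i)$.

\emph{Step 3: semilinearity.} If $z$ is one of the vectors $e_i$ or $e_i+e_j$, then $z$ and $\omega z$ lie in $B(\rho/4)$ and define the same point. Hence $\psi(\omega z)=c_z\psi(z)$ for a scalar $c_z$. If $e_i,e_j$ are independent, then so are $\psi(e_i),\psi(e_j)$, and $c_{e_i}=c_{e_i+e_j}=c_{e_j}$. If they are dependent, compare both with a basis vector outside $Fe_i$. So there is $\omega'\in\CC$ with $\psi(\omega z)=\omega'\psi(z)$ for all $z\in\QQ^r$.

It follows that $\omega'$ is a root of the minimal polynomial of $\omega$. Choose $\sigma\in\operatorname{Aut}\CC$ with $\sigma(\omega)=\omega'$. Three independent vectors $e_i$ are sent to bases of $\CC^3$ by both $\sigma\circ\pi$ and $\psi$. Hence $\psi=g\circ\sigma\circ\pi$ for some $g\in\mathrm{GL}_3(\CC)$. This proves the assertion for $z\in B(\rho/4)$.

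\emph{Step 4: the whole box.} Let $[\pi z]\in X$ with $z\in B(1)$, and put $k=\lceil8/\rho\rceil\le9/\rho$. Choose $a_0\in\ZZ^r$ with $a_0\equiv-z\pmod k$ and with coordinates of absolute value at most $k/2$. Put $a_i=a_0+ke_i$ for $1\le i\le r$, and $b_i=(z+a_i)/k\in\ZZ^r$ for $0\le i\le r$. Then
\[
\|a_i\|\le\tfrac32k\nu\le\rho/4,\qquad\|b_i\|\le\tfrac1k+\tfrac32\nu\le\rho/4.
\]
The $a_i$ span $\QQ^r$, so $z,a_i,a_j$ are independent for some $i,j$. Since $z=kb_i-a_i=kb_j-a_j$, the point $[\pi z]$ is the intersection of two distinct lines, each spanned by two points at which $\varphi=g\circ\sigma$. Therefore $\varphi=g\circ\sigma$ at $[\pi z]$.
\end{proof}

To reach the remaining points we again intersect known lines. Anghel and Stan use this principle for nineteen lines in \cite[\S3.1]{AS3}.

\begin{proposition}\label{prop:reduction}
Let $\cA$ be free. Suppose that there are an $F$-box with constant $C$, a subset $X_0\subset X$ and a number $\rho\in(0,1]$ such that:
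\begin{enumerate}[label=\textup{(B\arabic*)},leftmargin=3.2em]
\item every point of $X_0$ has the form $[\pi z]$ with $z\in B(1)$;
\item $|X\setminus X_0|+\max\bigl(m,\,\rho|B(2)|\bigr)\le d_1$;
\item $\nu\le\rho^2/(54C)$.
\end{enumerate}
Then $\cA$ is uniquely realizable and is projectively equivalent to an arrangement defined over $F$.
\end{proposition}

\begin{proof}
By Lemmas~\ref{lem:saturation} and~\ref{lem:fundamental}, every realization agrees on $X_0$ with some $g\circ\sigma$. Let $x\in X\setminus X_0$. If at most one block through $x$ contained two points of $X_0$, then
\[
r_x\ge|X_0|-m+2\ge d-d_1+2=d_2+3,
\]
against Lemma~\ref{lem:free}(c). So $x$ is the intersection of two lines spanned by points of $X_0$, and the realization agrees with $g\circ\sigma$ at $x$. Finally, take the image of an $F$-basis of $\QQ^r$ as a basis of $\CC^3$. The points of $X_0$ then have coordinates in $F$, and hence so do all points of $X$.
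\end{proof}

\section{Construction of the box}\label{sec:box}

\begin{proposition}\label{prop:box}
Let $(\cA_j)$ be a sequence of free $(\eps_0,K)$-structured arrangements, with $K$ fixed, along which $m/d\to0$. Then there is a number field $F$ such that infinitely many $\cA_j$ satisfy the hypotheses of Proposition~\ref{prop:reduction} with this field.
\end{proposition}

We take the ultraproduct of the sequence along a nonprincipal ultrafilter. So $X$ is now an internal subset of $\PP^2(\ns\CC)$, the number $d$ is infinite, and $m/d$ is infinitesimal. The set $\Sigma$ and the set of cubics are finite. All earlier results hold by transfer; in particular $d_1\ge d/3$.

In this section ``finite'' means bounded by a standard number. We write $O(a)$ and $o(a)$ for finite and infinitesimal multiples of $a$. An internal set is \emph{large} if it has at least $\delta d$ elements for some standard $\delta>0$. Progressions are internal and large, and have finite rank and cardinality $O(d)$. We write $U\preceq U'$ if finitely many translates of $U'$ cover $U$, and $U\sim U'$ if also $U'\preceq U$. Every progression satisfies $\Pi+\Pi\preceq\Pi$.

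\subsection{The field of a progression}
For a progression $\Pi=\pi(B(1))$ of rank $r$, consider the $\QQ$-vector space
\[
G=\{z\in\ns\QQ^r:\ \|z\|\text{ is finite, and }qz\in\ns\ZZ^r\text{ for some standard }q\ge1\}.
\]
We call $\Pi$ \emph{reduced} if all $N_i$ are infinite and $\pi$ is injective on $G$. In that case $|B(t)|=O(d)$ for finite $t$. Part (c) below goes back in spirit to Laczkovich and Ruzsa \cite{LR97}.

\begin{lemma}\label{lem:field}
Let $\Pi$ be a progression.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If translates of $\Pi$ and of a progression $\Pi'$ have a large intersection, then $\Pi\sim\Pi'$.
\item There is a reduced progression $\Pi'\sim\Pi$.
\item If $\Pi$ is reduced, then $F=\{\lambda\in\ns\CC:\lambda\Pi\preceq\Pi\}$ is a standard number field. There is a ring homomorphism $\lambda\mapsto M_\lambda$ from $F$ to the $r\times r$ matrices over $\ns\QQ$ such that $\pi M_\lambda=\lambda\pi$. Each $M_\lambda$ has a standard common denominator and finite operator norm for $\|\cdot\|$.
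\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $Z$ be the intersection. Then $|\Pi+Z|\le|\Pi+\Pi|=O(|Z|)$. Ruzsa's covering lemma gives $\Pi\preceq Z-Z\subset\Pi'+\Pi'\preceq\Pi'$. The other direction is symmetric.

(b) Among the progressions equivalent to $\Pi$, take one of minimal rank $r$. A coordinate with finite $N_i$ could be omitted, so all $N_i$ are infinite. Suppose that $\pi z=0$ with $0\ne z\in G$. We may assume that $z$ is a primitive integer vector. Then $\pi$ factors through the lattice $\ns\ZZ^r/\ns\ZZ z$ of rank $r-1$. The lattice points in the projection of the real unit ball of $\|\cdot\|$ contain the image of $B(1)$ and lie in the image of $B(1+\|z\|)$. The discrete John theorem now gives an equivalent progression of rank at most $r-1$, a contradiction.

(c) The set $F$ is closed under sums and products, and it contains $\QQ$. Let $\lambda\in F$, and cover $\lambda\Pi$ by $s$ translates of $\Pi$. Fix $i$. Two of the points $j\lambda\pi(e_i)$, $0\le j\le s$, lie in one translate. Hence $q_i\lambda\pi(e_i)=\pi(y_i)$ with $1\le q_i\le s$ and $y_i\in B(2)$.

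We claim that $N_i\|y_i\|$ is finite. Otherwise put $k=\lceil3/\|y_i\|\rceil$. Then $3\le k\|y_i\|\le5$ and $k=o(N_i)$. So the points $\pi(jky_i)=\lambda\pi(jkq_ie_i)$, $0\le j\le s$, belong to $\lambda\Pi$, and two of them lie in one translate of $\Pi$. This gives $\pi(jky_i)\in\pi(B(2))$ for some $1\le j\le s$. Since $jky_i\in G$ has norm at least $3$, this contradicts injectivity.

Let $M_\lambda$ be the matrix with columns $y_i/q_i$. It satisfies $\pi M_\lambda=\lambda\pi$, and by the claim it has finite operator norm, so it preserves $G$. It is the only matrix with columns in $G$ that satisfies this equation. Hence $\lambda\mapsto M_\lambda$ is a ring homomorphism. The coefficients of the characteristic polynomial of $M_\lambda$ are finite and have standard denominators, so they lie in $\QQ$. By the Cayley--Hamilton theorem, $\lambda$ is a root of this polynomial. Thus every element of $F$ has degree at most $r$ over $\QQ$, and $F$ is a number field.
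\end{proof}

For a reduced progression, $E=\ns\QQ^r$ is therefore a vector space over $\ns F=F\otimes_\QQ\ns\QQ$, and $\pi$ is $\ns F$-linear.

\subsection{Decomposition into classes}

\begin{lemma}\label{lem:classes}
After rescaling the vectors $v_x$, there are finitely many disjoint internal subsets of $X$, called linear classes and cubic classes, and an internal set $\mathcal R$ of blocks, such that:
\begin{enumerate}[label=\textup{(\alph*)}]
\item each cubic class lies on an irreducible cubic;
\item the vectors of each linear class lie in finitely many translates of a reduced progression;
\item each block of $\mathcal R$ lies in one class; if the class is linear, then every vector of the block is a combination of any two others with coefficients in the field $F$ of the progression;
\item the blocks outside $\mathcal R$ with at least three points contain at most $3\eps_0d^2$ ordered pairs.
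\end{enumerate}
\end{lemma}

\begin{proof}
Call a large set $Y\subset X$ a \emph{piece} if its vectors lie in a translate of a progression. Note that a linear block has at most $K^2+2$ points.

Let $R\subset X$ be internal, and suppose that the linear blocks meeting $R$ contain more than $\eps_0d^2$ ordered pairs. Then for some $\lambda,\mu\in\Sigma$ the equation $v_z=\lambda v_x+\mu v_y$ has at least $\delta d^2$ solutions with $x\in R$, where $\delta>0$ depends only on $K$. By Theorem~\ref{thm:BSG}, $R$ contains a piece with at least $d/C$ points, where $C$ depends only on $K$. We start with $R=X$ and remove pieces for as long as this applies. The process stops after finitely many steps. It gives disjoint pieces $Y_i$, with progressions $\Pi_i$, such that the linear blocks not contained in $\bigcup Y_i$ contain at most $\eps_0d^2$ ordered pairs.

A piece has only $o(d)$ points on an irreducible cubic $\{f=0\}$. To see this, cover its vectors by finitely many translates $a+\pi(B(1))$ of a reduced progression. If the polynomial $f(a+\pi z)$ in $z$ is nonzero, it has $o(d)$ zeros in $B(1)$, because all $N_i$ are infinite. If it is zero, then $f$ vanishes on the linear span of $a$ and $\pi(E)$. The cubic contains no line, so this span represents a single point.

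Remove from the pieces all points on the cubics. For each cubic, let the points of $X$ that lie on it and on no other cubic form a cubic class. Put into $\mathcal R$ the cubic blocks contained in a cubic class. A set of $o(d)$ points meets $o(d^2)$ blocks, so the linear and cubic blocks lost in this step contain $o(d^2)$ pairs.

An ordered triple of distinct points $x\in Y_i$, $y\in Y_j$, $z\in Y_k$ in a linear block has a \emph{type} $(i,j,k,\lambda,\mu)$, where $v_z=\lambda v_x+\mu v_y$. There are finitely many types. Call a type \emph{dense} if its number of triples is not $o(d^2)$. Put into $\mathcal R$ the linear blocks contained in $\bigcup Y_i$ all of whose triples have dense type. This loses another $o(d^2)$ pairs. Together with the exceptional blocks, at most $(2\eps_0+o(1))d^2$ pairs have been lost, which proves (d).

For a dense type, some $y$ occurs with a large set of $x$, and some $x$ with a large set of $y$. By Lemma~\ref{lem:field}(a), $\lambda\Pi_i\sim\Pi_k\sim\mu\Pi_j$. Join the pieces $Y_i,Y_j,Y_k$ for every dense type, and let the linear classes be the unions of the connected components. Within a class, we can multiply the vectors of each piece by a scalar so that all its $\Pi_i$ become equivalent to one reduced progression $\Pi$. The new coefficients of a dense type satisfy $\lambda\Pi\sim\Pi\sim\mu\Pi$, so they lie in $F$.
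\end{proof}

We now lift each linear class to a vector space over its field. The set $\pi(G)$ is an $F$-subspace of $\ns\CC^3$, and the vectors of the class lie in finitely many of its cosets. Choose $u_1,\dots,u_p$ representing a basis of the $F$-span of these cosets in $\ns\CC^3/\pi(G)$. Each $x$ in the class has a unique expression
\[
v_x=\pi(z_x)+\sum_jc_{x,j}u_j,\qquad z_x\in G,\quad c_x\in F^p.
\]
Put
\[
\tilde v_x=(z_x,c_x)\in\tilde E=E\oplus(\ns F)^p.
\]
On each translate $a+\pi(B(1))$ this lift has the form $a+\pi z\mapsto\tilde a+(z,0)$, so it is internal. By uniqueness, it preserves all linear relations with coefficients in $F$. In particular, the lift of a block of $\mathcal R$ spans a space of dimension two. We extend $\pi$ to $\tilde E$ by means of the $u_j$, so that $\pi\tilde v_x=v_x$.

\subsection{The dominant class}

\begin{lemma}\label{lem:dominant}
For some linear class there is an $\ns F$-subspace $W\subset\tilde E$ of dimension at most three that contains $\tilde v_x$ for at least $3d/4$ points $x$.
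\end{lemma}

\begin{proof}
First, every cubic class has fewer than $3d/4$ points. Otherwise at least $(15/16-o(1))d^2$ ordered pairs meet it. By Lemma~\ref{lem:classes}, all but $3\eps_0d^2$ of them lie in blocks with at most three points. Then
\[
\sum_P(m_P-1)\ge\tfrac13\bigl(\tfrac{15}{16}-3\eps_0-o(1)\bigr)d^2\ge0.3\,d^2,
\]
against Lemma~\ref{lem:free}(a).

Suppose that the lemma fails. Form the direct sum of $\tilde E\otimes_{\ns F}\ns\CC$ for each linear class, $\ns\CC^3$ for each cubic class, and a one-dimensional space for each point outside the classes. Every $x\in X$ has a nonzero vector in this sum: $\tilde v_x$, $v_x$, or a generator of its own summand.

A subset of one summand of rank at most two consists of collinear points of $X$, so it has at most $m$ elements. A subset of one summand of rank three has fewer than $3d/4$ elements. Hence every subset of the direct sum of rank $j\le3$ has fewer than $jd/4$ elements. Apply a generic linear map to $\ns\CC^4$. It preserves the independence of any four or fewer of our vectors, so Lemma~\ref{lem:rank} applies to the images. With Lemma~\ref{lem:classes}(d) we get
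\[
\sum_Pm_P(m_P-2)\le\bigl(\tfrac12+3\eps_0\bigr)d^2.
\]
By \eqref{eq:pairs}, this says that $\sum_Pm_P\ge(\frac12-3\eps_0)d^2-d$. Lemma~\ref{lem:free}(a) then gives
\[
\sum_P(m_P-2)=2\sum_P(m_P-1)-\sum_Pm_P\le4\eps_0d^2.
\]
We separate the points with $m_P\le t_0$ from the others and use \eqref{eq:ST}:
\[
\sum_Pm_P(m_P-2)\le4t_0\eps_0d^2+C_0\Bigl(\frac{d^2}{t_0}+md\Bigr)\le\Bigl(\frac1{10}+\frac18+o(1)\Bigr)d^2.
\]
On the other hand $m_P\le2(m_P-1)$, so \eqref{eq:pairs} and Lemma~\ref{lem:free}(a) give
\[
\sum_Pm_P(m_P-2)\ge d(d-1)-2\sum_P(m_P-1)\ge\tfrac12d^2-3d.
\]
This is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:box}]
Take $W$ as in Lemma~\ref{lem:dominant}, and let $X_0$ be the set of points of the class with $\tilde v_x\in W$. Since $X_0$ is not collinear, $W$ has dimension three and $\pi(W)$ spans $\ns\CC^3$. The vectors of $X_0$ lie in a finite number $s$ of translates of $\pi(B(1))$.

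One translate contains a large subset of $X_0$. Taking differences, we see that $W\cap E$ contains a large subset of $B(2)$. A proper $\ns\QQ$-subspace of $E$ misses some $e_i$, so it contains at most $|B(2)|/N_i=o(d)$ points of $B(2)$. Hence $E\subset W$. We show that $E=W$.

\emph{Case $\dim_{\ns F}E=1$.} Each translate then represents collinear points. So $|X_0|\le sm$, which is false.

\emph{Case $\dim_{\ns F}E=2$.} Then $\pi(E)$ defines a line $\Lambda$ of the dual plane. Choose a standard $\rho\in(0,1]$ with $s\rho|B(2)|\le d/12$. Since $|X\setminus X_0|\le d/4$ and $d_1\ge d/3$, Lemma~\ref{lem:saturation} gives $[\pi y]\in X$ for all nonzero $y\in B(\rho)$.

There is a large set $Z\subset X_0\setminus\Lambda$ whose vectors lie in one translate of $\pi(B(\rho/2))$. By \eqref{eq:ST}, at least half of the pairs of $Z$ lie on lines with at most $t_0$ points of $Z$. So some $x\in Z$ is joined to the other points $x'\in Z$ by a large set of lines. These lines meet $\Lambda$ at distinct points $[v_x-v_{x'}]$, all of which belong to $X$. This contradicts $m=o(d)$.

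So $E=W$, and $v_x=\pi(z_x)$ for $x\in X_0$. Only finitely many translates occur, so there are standard integers $q,t\ge1$ with $qz_x\in B(t)$ for all $x\in X_0$. Multiplying all $N_i$ by $t$ gives (B1). By Lemma~\ref{lem:field}(c), some generator $\omega\ne0$ of $F$ acts by an integer matrix of finite norm. We thus have an $F$-box with a standard constant $C$. Choose a standard $\rho\in(0,1]$ with $\rho|B(2)|\le d/12$ for the enlarged box. Then (B2) holds, and (B3) holds because $\nu$ is infinitesimal.

The field $F$ and the numbers $C$ and $\rho$ are standard, and the other data are internal. By \L o\'s's theorem, almost all $\cA_j$ satisfy the hypotheses of Proposition~\ref{prop:reduction} with the field $F$.
\end{proof}

\section{Results}\label{sec:results}

\begin{proof}[Proof of the Main Theorem]
Let $F_1,F_2,\dots$ be an enumeration of the number fields in $\CC$. Suppose that the theorem fails for some $K$. Then for every $j$ there is a free $(\eps_0,K)$-structured arrangement $\cA_j$ with $m\le d/j$ which either is not uniquely realizable, or is not projectively equivalent to an arrangement over any of $F_1,\dots,F_j$. This contradicts Propositions~\ref{prop:box} and~\ref{prop:reduction}.
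\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:heights}\textup{(a)}]
Let $k$ be the field of definition, and take $v_x\in k^3$. For each place $w$ of $k$ use the absolute value extending the usual one on $\QQ$, with weight $n_w=[k_w:\QQ_w]/[k:\QQ]$. Put
\[
\delta_w(x,y)=\frac{\|v_x\wedge v_y\|_w}{\|v_x\|_w\|v_y\|_w}\le1,\qquad\text{so that}\qquad e(x,y)=-\sum_wn_w\log\delta_w(x,y).
\]
We verify the two hypotheses of the Main Theorem. We use Northcott's theorem, that there are only finitely many algebraic numbers of bounded degree and height.

\emph{Multiplicities.} Suppose that a block has $m\ge cd$ points, where $c>0$ is fixed and $m\ge4$. The average of $e$ over this block is at most $2M/c^2$. Four distinct points $x_1,\dots,x_4$ of the block have a cross-ratio $\lambda\in k$ with
\[
|\lambda|_w=\frac{\delta_w(x_1,x_2)\,\delta_w(x_3,x_4)}{\delta_w(x_1,x_3)\,\delta_w(x_2,x_4)}.
\]
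Its Weil height is at most $e(x_1,x_3)+e(x_2,x_4)$. By averaging, there are $x_1,x_2,x_3$ such that at least half of the choices of $x_4$ give height at most $8M/c^2$. Distinct choices give distinct cross-ratios. So $m$, and hence $d$, is bounded in terms of $c$, $D$ and $M$. Therefore $m/d\to0$ as $d\to\infty$, uniformly for fixed $D$ and $M$.

\emph{Selection of blocks.} Choose $t\ge3$ with $C_0/t\le\eps_0/4$, then $M'>0$ with $t^2M/M'\le\eps_0/4$, and put $\eta=\eps_0/(4t^2)$. From the blocks with at least three points, discard
\begin{itemize}
\item those with more than $t$ points;
\item then those containing a pair with $e(x,y)>M'$;
\item then, repeatedly, all remaining blocks through a point that lies in fewer than $\eta d$ of them.
\end{itemize}
For large $d$, the first step loses at most $\eps_0d^2/2$ ordered pairs, by \eqref{eq:ST}. The second and third steps discard at most $Md^2/M'$ and $\eta d^2$ blocks, so each loses at most $\eps_0d^2/4$ ordered pairs.

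\emph{Choice of vectors.} Join two points if they lie in a remaining block. Every non-isolated vertex of this graph has degree at least $\eta d$, so every component has diameter at most $3/\eta$. In each component fix a root and a tree of shortest paths, and rescale the vectors over $k$, moving away from the root. For a tree edge from $x$ to $y$, choose a third point $z$ of the block, and scale $v_y$ so that $v_y\wedge v_z=v_x\wedge v_z$. Then $\|v_y\|_w/\|v_x\|_w=\delta_w(x,z)/\delta_w(y,z)$. Hence the quantity
\[
\sum_wn_w\bigl|\log\|v_y\|_w-\log\|v_x\|_w\bigr|
\]
is at most $2M'$ for a tree edge, and at most $12M'/\eta$ for any two points $x,y$ of one component.

Now let $v_z=\lambda v_x+\mu v_y$ for three distinct points of a remaining block. Then $v_z\wedge v_y=\lambda\,v_x\wedge v_y$, so
\[
|\lambda|_w=\frac{\|v_z\|_w}{\|v_x\|_w}\cdot\frac{\delta_w(z,y)}{\delta_w(x,y)}.
\]
Thus $\lambda$, and likewise $\mu$, has Weil height at most $12M'/\eta+M'$ and degree at most $D$. These coefficients lie in a finite set $\Sigma$ depending only on $D$ and $M$. So $\cA$ is $(\eps_0,|\Sigma|)$-structured, and the Main Theorem applies when $d$ is large.
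\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:heights}\textup{(b)}]
We apply Proposition~\ref{prop:reduction} directly. Take $F=\QQ$, $\omega=C=1$, $N_1=N_2=N_3=T$, the inclusion $\pi\colon\QQ^3\to\CC^3$, and $X_0=X$. Then (B1) holds. A plane contains at most $(2T+1)^2$ points of $B(1)$, so $m\le9T^2\le d/3$. Lemma~\ref{lem:free}(d) gives $d_1\ge d/3$.

Put $\rho=d/(375T^3)$. Then $\rho\le1$, because $d\le27T^3$. Since $|B(2)|\le125T^3$, we have $\rho|B(2)|\le d/3$, which gives (B2). Finally,
\[
\frac{\rho^2}{54}\ge\frac{3000^2}{54\cdot375^2}\cdot\frac1T>\frac1T=\nu,
\]
which is (B3).
\end{proof}

\end{document}
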